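\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bQl}{\overline{\QQ}_\ell}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\midd}{\mathrm{mid}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}[1]{\langle #1\rangle}
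\DeclareMathOperator{\sw}{sw}

\title{On the determinant of the middle convolution and of its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Frobenius determinants of Katz' middle convolution $\MC_\chi$
at all points of the affine line, with no restriction on the ramification.
For quadratic $\chi$ this gives a necessary and sufficient condition for
determinants to remain at most quadratic up to Tate twist. We determine the
ground fields over which no self-duality hypothesis is needed; over these
fields, which include $\QQ$, the property is stable under all six operations.
Finally, we express the determinant of an arbitrary composite of middle
convolutions and Kummer twists, up to a root of unity, by a product of
Gau{\ss} sums over the inversions of an element of a Kac--Moody Weyl group.
This yields a closed formula for the local Frobenius determinants of
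irreducible tame rigid local systems.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a finite field with $q$ elements and let $K,L$ be perverse sheaves
on $\AA^1_k$. Pushing $K\boxtimes L$ forward along the sum map, with or without
proper supports, gives two complexes $K*_!L$ and $K*_*L$. When both are
perverse, Katz' \emph{middle convolution} is
\[ K*_\midd L=\mathrm{Im}(K*_!L\to K*_*L). \]
If $L$ comes from the Kummer sheaf $\cL_\chi$ of a nontrivial character $\chi$,
one obtains the functor $\MC_\chi$. Katz' algorithm for rigid local systems
consists in alternating these functors with twists of rank one \cite{Ka96}.

Dettweiler computed the determinant of $\MC_\chi(j_*F[1])$ for an irreducible
tame sheaf $F$ in \emph{standard form}, which requires $F\otimes\cL_\chi$ to be
unramified at $\infty$ (\cite{De}, Cor.~4.2.4). For quadratic $\chi$ he deduced
that, if in addition the inertia representations of $F$ are self-dual, then
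the property
\begin{center}
(Q)\quad every stalk has a Frobenius determinant of the form $\pm q^m$, $m\in\ZZ$,
\end{center}
passes from $j_*F$ to its middle convolution (\cite{De}, Thm.~4.2.5). This
theorem underlies the Galois realizations of special linear groups in \cite{DR}.

In this article we find out what happens when these hypotheses are dropped, and
we treat any number of convolutions at once. We prove the following.

\begin{enumerate}
\item Let $F$ be any lisse sheaf on a dense open $U\subseteq\AA^1_k$, and write
$\MC_\chi(j_*F[1])|_U=G[1]$. Then
\[ \det G\simeq\det F\otimes\cL_\chi(P)\otimes C, \]
where $P$ is the conductor polynomial of $F$ and $C$ is an explicit constant.
There is an equally exact formula at the singular points (Thm.~\ref{thmdet}).

\item For quadratic $\chi$ we give a necessary and sufficient condition for (Q)
to be preserved (Thm.~\ref{thmcrit}). Property (Q) also makes sense over a
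finitely generated field of characteristic~$0$. The self-duality hypothesis of
\cite{De} can be omitted \emph{if and only if} the ground field has
characteristic $0$ and contains no imaginary abelian number field. In that
case (Q) is stable under all six operations in any dimension
(Thm.~\ref{thmfields}). Tameness cannot simply be omitted (Rem.~\ref{remwild}).

\item A composite of middle convolutions and Kummer twists, applied to an
irreducible sheaf $F$, defines an element $w$ of the Weyl group of a star-shaped
graph. We collect the determinants of $F$ and of its local eigenspaces in a
vector $X(F)$. Modulo roots of unity, the resulting sheaf $F'$ satisfies
\[ w^{-1}X(F')=X(F)-\sum_{\alpha>0,\ w\alpha<0}
   (\alpha,d)\,\gamma(\vartheta(\alpha))\,\alpha \]
(Thm.~\ref{thmweyl}). Here $d$ and $\vartheta$ record the multiplicities and the
characters of the local monodromy of $F$, and $\gamma$ is a normalized Gau{\ss}
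sum, written additively. For tame rigid $F$ this gives $X(F)$, up to a
constant twist, as a sum over the decompositions of multiples of $d$ into two
positive real roots (Cor.~\ref{corrigid}).
\end{enumerate}

As in \cite{De}, the basic tool is Laumon's product formula \cite{La87}. For the
first result we combine it with the twisting formula of Deligne and Henniart
\cite{DH}. That the determinant of the cohomology of a tame sheaf is governed by
Jacobi sums is known in all dimensions by the work of Saito \cite{Sa}, and the
second result rests on the case of the line. The interpretation of the middle
convolution as a reflection is due to Crawley-Boevey and Shaw \cite{CS}. Tenzler
\cite{Te} follows Frobenius data through Katz' algorithm one step at a time;
for determinants, the third result solves this recursion. Its closest relative
known to us is Oshima's formula for the connection coefficients of a rigid
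Fuchsian equation between two exponents of multiplicity one (\cite{Os},
Chap.~12). Cor.~\ref{corrigid} is an $\ell$-adic counterpart which allows all
multiplicities.

Two quantities are not evaluated in closed form. The first is the local
constant which appears in Prop.~\ref{proppair} where two wild singularities
meet; it does not occur for $\MC_\chi$. The second is the root of unity in the
third result. For tame sheaves on $\PP^1\setminus\{0,1,\infty\}$ it is a sign.

\section{General notation and conventions}

\subsection{The ground field.}\label{secfield}
The field $k$ is either a finite field $\FF_q$ or finitely generated over $\QQ$,
and $\Gamma_k$ is its absolute Galois group. Sheaves have coefficients in
$\bQl$, with $\ell$ invertible in $k$. Ranks and determinants of complexes are
the alternating ones. If $k$ is finite, we identify a character of $\Gamma_k$
with its value $c$ on the geometric Frobenius, and $F\otimes c$ denotes the
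corresponding twist of $F$. For a finite extension $k'/k$, the \emph{norm} of a
character of $\Gamma_{k'}$ is its composite with the transfer. It differs from
the determinant of the induced representation by a sign character.

In characteristic $0$ we only consider complexes which extend to a model over a
finitely generated $\ZZ[1/\ell]$-algebra $R$ with fraction field $k$. This
class is stable under the six operations. After localizing $R$, any given
finite set of these operations commutes with specialization to the closed
points of $\mathrm{Spec}\,R$, and the specializations of a complex on $\AA^1$
are tame, with the same inertial local monodromy (\cite{SGA}, Th.~finitude, 1.9;
\cite{Ka96}, Chap.~4). By Chebotarev's theorem, identities between the resulting
characters of $\Gamma_k$ can therefore be checked over finite fields.

\subsection{Kummer sheaves and Gau{\ss} sums.}
A \emph{tame character} is a character $\theta$ of finite order of the tame
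inertia group $\varprojlim\mu_N(\bar k)$. Its field of definition is $k(\theta)$.
Over this field, $\cL_\theta$ is the Kummer sheaf on $\GG_m$ with local monodromy
$\theta$ at $0$ and trivial fibre at $1$. Its pullback by a function $f$ is
$\cL_\theta(f)$.

Let $k$ be finite and fix a nontrivial additive character $\psi$ of $k$. We also
write $\theta$ for the trace function of $\cL_\theta$, and we put
\[ g(\theta)=-\sum_{x\in k(\theta)^\times}\theta(x)\psi(\mathrm{Tr}\,x). \]
Thus $g(1)=1$, and $g(\theta)g(\theta^{-1})=\theta(-1)\,|k(\theta)|$ for
$\theta\ne1$. For a $\Gamma_k$-stable formal sum $\Theta=\sum m_\theta[\theta]$
we put $g(\Theta)=\prod g(\theta)^{m_\theta}$, with one factor for each
$\Gamma_k$-orbit. By the Hasse--Davenport relation, $g(\Theta)$ formed over an
extension $k'$ equals $g$, formed over $k$, of the sum of the $[k':k]$ conjugates
of $\Theta$. We call $\Theta$ \emph{symmetric} if $m_\theta=m_{\theta^{-1}}$ for
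all $\theta$.

\subsection{Local monodromy.}
Let $V$ be a Galois representation of $k((t))$, with inertia group $I$. Then
$V=V^t\oplus V^w$ with $V^t$ tame and $V^w$ totally wild. We write
$a(V)=\dim V+\sw V$, where $\sw$ is the Swan conductor, and $\Theta(V)$ for the
sum of the characters of $I$ in the semisimplification of $V^t$. These have
finite order by the local monodromy theorem.

If $k$ is finite, we view rank one representations as characters of
$k((t))^\times$, uniformizers corresponding to geometric Frobenius elements.
Then $\cL_\theta(t)$ is trivial on $-t$ and equals $\theta^{-1}$ on $k^\times$.
We put
\[ \dt{V}=(\det V)(-t). \]
This is the determinant of a lift of Frobenius, and
$\dt{\cL_\theta(t)\otimes c}=c$.

At a closed point $s\in\AA^1$ we use the uniformizer $t=x-s$ over $k(s)$, and at
$\infty$ we use $t=-1/x$. For a complex $K$ on $\AA^1$, let $V_s=V_s(K)$ be its
virtual local monodromy at $s$. For finite $s$ put $\Phi_s=V_s-K_{\bar s}$ and
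$a_s=a(\Phi_s)$. For a lisse sheaf $F$ on a dense open
$j:U\hookrightarrow\AA^1$, these symbols refer to $j_*F$, so that
$\Phi_s=V_s/V_s^I$. Finally,
\[ h(K)=\det R\Gamma_c(\AA^1_{\bar k},K)^{-1},\qquad
   \eps(K)=\det(-\Frob,R\Gamma_c(\AA^1_{\bar k},K))^{-1}, \]
the latter being defined for finite $k$.

\section{Local epsilon constants}

\subsection{The product formula.}
In this section $k$ is finite. We write $\eps_0(V)$ for the local constant of
the extension by zero of $V$, with respect to $\psi$ and the form $-dt$
(\cite{La87}, 3.1.5). We use the following known facts.

\begin{prop}[Deligne, Henniart, Laumon]\label{propeps}\leavevmode
\begin{enumerate}
\item[(i)] The constant $\eps_0$ is multiplicative in exact sequences and
invariant under unramified induction. For unramified $B$ one has
$\eps_0(V\otimes B)=\eps_0(V)^{\dim B}\det(\Frob,B)^{a(V)}$.
\item[(ii)] If $V$ is tame, then $\eps_0(V)=(-1)^{\dim V}\dt{V}\,g(\Theta(V))$.
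\item[(iii)] If $V$ is totally wild, there is an element $c_V\in k((t))^\times$
such that $\eps_0(V\otimes V')=(\det V')(c_V)\,\eps_0(V)^{\dim V'}$ for all
tame $V'$.
\item[(iv)] For a complex $K$ on $\AA^1$ of generic rank $r$,
\[ \eps(K)=q^{-r}\dt{V_\infty}^{-2}\,\eps_0(V_\infty)
   \prod_{s\in|\AA^1|}\eps_0(\Phi_s). \]
Moreover $h(K)=(-1)^b\eps(K)$, where $b=\sum_s\deg(s)a_s+a(V_\infty)-2r$ is the
negative of the Euler characteristic.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see \cite{La87}, 3.1.5. By (i), assertion (ii) reduces to Tate's formula
$\eps_0(\cL_\theta(t))=-g(\theta)$; see \cite{La87}, 3.5.3.1. Assertion (iii) is
a special case of \cite{DH}, Thm.~4.6. For (iv), apply \cite{La87},
Thm.~3.2.1.1, to the extension of $K$ by zero and the form $-dx$. At $\infty$
this form is $-t^{-2}dt$, which contributes the factor
$q^{-2r}\dt{V_\infty}^{-2}$ by \cite{La87}, 3.1.5.5. The value of $b$ is given by
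the Grothendieck--Ogg--Shafarevich formula.
\end{proof}

By (i), an extension of $k$ of degree $m$ raises $(-1)^{a(V)}\eps_0(V)$ to the
$m$-th power.

\subsection{The constant of a pair.}
For two virtual representations $V,V'$ and a nontrivial tame character $\chi$
defined over $k$ we put
\[ \kappa(V,V')=\frac{\eps_0(V\otimes V')}
   {\eps_0(V)^{\dim V'}\,\eps_0(V')^{\dim V}},\qquad
   \beta_\chi(V)=(-1)^{\dim V}\kappa(V,\cL_\chi(-t))^{-1}. \]
Both are multiplicative in $V$. If $V'$ is tame, Prop.~\ref{propeps}(ii),(iii)
evaluate them. With $\Theta=\Theta(V)$ and $\Theta'=\Theta(V')$ one gets
\[ \kappa(V^t,V')=\frac{(-1)^{\dim V^t\dim V'}g(\Theta\Theta')}
   {g(\Theta)^{\dim V'}g(\Theta')^{\dim V^t}},\qquad
   \kappa(V^w,V')=\frac{(\det V')(c_{V^w})}{\eps_0(V')^{\dim V^w}}. \]
In particular, if $c\in k^\times$ is the leading coefficient of $c_{V^w}$, then
\begin{equation}\label{eqbeta}
\beta_\chi(V)=\frac{g(\Theta)\,g(\chi)^{\dim V}}{g(\Theta\chi)}\;
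\chi\bigl((-1)^{\dim V^w}c\bigr).
\end{equation}
For tame $V$ this is a product of Jacobi sums
$J(\theta,\chi)=g(\theta)g(\chi)/g(\theta\chi)$, each formed over $k(\theta)$.
For unramified $V$ it is $1$.

\section{The determinant of the middle convolution}

\subsection{Convolution of two arbitrary complexes.}
For a complex $L$ on $\AA^1$ and a point $y$, let $L^y$ be the pullback of $L$
by $x\mapsto y-x$. Then $(K*_!L)_{\bar y}=R\Gamma_c(\AA^1_{\bar k},K\otimes L^y)$.
A perverse sheaf has Katz' property $\mathcal P$ if its two convolutions with any
perverse sheaf are perverse. This holds for $j_*\cL_\chi[1]$ if $\chi\ne1$.

\begin{lem}[cf.~\cite{Ka96}, 2.9.4]\label{lemmid}
Let $K,L$ be perverse, and let $L$ be tame at $\infty$ with property
$\mathcal P$. Let $N$ be the space of inertia invariants at $\infty$ of
$\mathcal H^{-1}(K)\otimes\mathcal H^{-1}(L^0)$, viewed as a geometrically
constant sheaf. Then $[K*_\midd L]=[K*_!L]+[N]$ in the Grothendieck group.
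\end{lem}

\begin{proof}
By \cite{Ka96}, 2.7.2, the middle convolution is the direct image of the middle
extension of $K(x)\otimes L(y-x)$ to $\PP^1_x\times\AA^1_y$. On the henselization
along $x=\infty$, the function $1-y/x$ has canonical roots of all orders
invertible in $k$. As $L$ is tame at $\infty$, we have $L(y-x)\simeq L(-x)$
there. Hence the restriction of the middle extension to $x=\infty$ is $N[2]$.
\end{proof}

\begin{prop}\label{proppair}
Let $k$ be finite, let $K,L$ be complexes on $\AA^1$ of generic ranks $r,r'$, and
let $y\in k$. Then $\det(-\Frob,(K*_!L)_{\bar y})^{-1}$ is equal to
\begin{multline*}
q^{rr'}\,\eps(K)^{r'}\eps(L)^{r}\,\kappa(V_\infty(K),V_\infty(L^y))\\
\times\prod_{s\in|\AA^1|}\kappa(\Phi_s(K),\Phi_s(L^y))\,
\det(\Frob_s,L^y)^{a_s(K)}\det(\Frob_s,K)^{a_s(L^y)}.
\end{multline*}
\end{prop}

\begin{proof}
We have $\eps(L^y)=\eps(L)$. Compute
$\eps(K\otimes L^y)\eps(K)^{-r'}\eps(L^y)^{-r}$ by Prop.~\ref{propeps}(iv). The
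factors $\dt{\cdot}^{-2}$ cancel, and the remaining terms outside the product
give $q^{rr'}\kappa(V_\infty(K),V_\infty(L^y))$. At a finite point $s$, with
$\Phi=\Phi_s(K)$ and $\Phi'=\Phi_s(L^y)$, we have
\[ \Phi_s(K\otimes L^y)=\Phi\otimes\Phi'+\Phi\otimes L^y_{\bar s}
   +K_{\bar s}\otimes\Phi'. \]
Since $r=\dim\Phi+\dim K_{\bar s}$ and $r'=\dim\Phi'+\dim L^y_{\bar s}$,
Prop.~\ref{propeps}(i) gives the stated factor at $s$.
\end{proof}

\subsection{Convolution with Kummer sheaves.}\label{seckummer}
Let $\chi$ be a nontrivial tame character defined over $k$. Let $F$ be any lisse
sheaf of rank $r$ on $U=\AA^1\setminus S$, with $S$ finite. We put
\[ W=V_\infty\otimes\cL_{\chi^{-1}}(t),\qquad \nu=\det W^I,\qquad h=h(j_*F),
   \qquad P(x)=\prod_{s\in S(\bar k)}(x-s)^{a_s}. \]
For every $y$, the local monodromy of $F\otimes\cL_\chi(y-x)$ at $\infty$ is $W$.
In standard form $W$ is unramified. For $y\in\bar k$, let $P_y$ be $P$ with the
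factor $s=y$ omitted.

The restriction of $\MC_\chi(j_*F[1])$ to $U$ is of the form $G[1]$ with $G$
lisse, because over $U$ the middle extension in Lemma~\ref{lemmid} is locally
acyclic. By that lemma and the Euler characteristic formula, $G$ has rank
\begin{equation}\label{eqrank} n=\deg P+a(W/W^I)-r. \end{equation}

\begin{thm}\label{thmdet}
Let $k$ be finite and put $C=\chi(-1)^{a(W)}\beta_\chi(W)\,h\,\nu^{-1}$. Then
\[ \det G\simeq\det F\otimes\cL_\chi(P)\otimes C. \]
More generally, for every closed point $y\in\AA^1$,
\begin{equation}\label{eqstalk}
\det(\Frob_y,\MC_\chi(j_*F[1]))^{-1}
=C^{\deg y}\,\chi(P_y(y))\,\beta_\chi(V_y)^{-1}\det(\Frob_y,j_*F),
\end{equation}
where $\chi$ and $\beta_\chi$ are formed over $k(y)$. In local terms,
\begin{equation}\label{eqC}
C=(-1)^{n+r}g(\chi^{-1})^{-r}\dt{V_\infty}^{-2}\,\eps_0(W/W^I)
\prod_{s\in S}\eps_0(\Phi_s).
\end{equation}
\end{thm}

\begin{proof}
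First let $y\in k$. Apply Prop.~\ref{proppair} to $j_*F$ and $L=j_!\cL_\chi$. Here
$r'=1$, $\eps(L)=1$ and $V_\infty(L^y)=\cL_{\chi^{-1}}(t)$. The only finite
singularity of $L^y$ is $y$, and $\Phi_y(L^y)=\cL_\chi(-t)$. Hence
\[ \eps(j_*F\otimes L^y)=q^r\eps(j_*F)\,\kappa(V_\infty,\cL_{\chi^{-1}}(t))\,
   \kappa(\Phi_y,\cL_\chi(-t))\,\chi(P_y(y))\det(\Frob_y,j_*F). \]
The Euler characteristics of $j_*F$ and of $j_*F\otimes L^y$ differ by
$r-\dim\Phi_y$, and $\beta_\chi(\Phi_y)=\beta_\chi(V_y)$. Passing from $\eps$ to
$h$, and dividing by $\nu$ according to Lemma~\ref{lemmid}, we obtain
\eqref{eqstalk} with the constant
\[ C'=(-q)^r\kappa(V_\infty,\cL_{\chi^{-1}}(t))\,\frac h\nu
   =\Bigl(\frac{q}{g(\chi^{-1})}\Bigr)^r
   \frac{\eps_0(W)}{\eps_0(V_\infty)}\,\frac h\nu \]
in place of $C$. Now $W\otimes\cL_\chi(-t)=V_\infty\otimes\chi(-1)$ and
$\eps_0(\cL_\chi(-t))=-q/g(\chi^{-1})$. So the definition of $\beta_\chi(W)$ shows
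that $C'=C$. Formula \eqref{eqC} follows by inserting Prop.~\ref{propeps}(iv) and
$\eps_0(W)=(-1)^{\dim W^I}\nu\,\eps_0(W/W^I)$ into $C'$, and using \eqref{eqrank}.

An extension of $k$ of degree $m$ replaces $C'$ by $C'^m$, by the remark after
Prop.~\ref{propeps}. This proves \eqref{eqstalk} for all closed points. The
formula for $\det G$ follows from Chebotarev's theorem.
\end{proof}

\begin{rem}\label{remzero}
Let $k$ have characteristic $0$. By \eqref{eqbeta}, the numbers $\beta_\chi$
attached to the specializations of $F$ are the Frobenius values of Jacobi sum
characters, which occur in the cohomology of Fermat curves. We denote these
characters by $\beta_\chi$ as well. By Section~\ref{secfield}, the formula for
$\det G$ and \eqref{eqstalk} then hold as identities of characters, with
$C^{\deg y}$ read as the restriction of $C$ to $\Gamma_{k(y)}$.
\end{rem}

\section{Quadratic determinants up to Tate twist}

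\subsection{The criterion.}
In this section $\mathrm{char}\,k\ne2$, and $\chi$ is the quadratic character.
For two characters we write $\delta\sim\delta'$ if $\delta/\delta'$ is an integral
Tate twist of a character of order at most $2$.

\begin{defn}
A complex $K$ on a $k$-variety has \emph{property} (Q) if, for every closed point
$y$, the norm of $\det K_{\bar y}$ from $k(y)$ to $k$ is $\sim1$.
\end{defn}

For finite $k$ this is condition (iii) of \cite{De}, Thm.~4.2.5. It is immediate
that (Q) is stable under cones, tensor products, inverse images, and $f_!$ for
quasi-finite $f$.

\begin{lem}\label{lemrankone}
A lisse sheaf $\delta$ of rank one on $U$ with property {\rm(Q)} satisfies
$\delta\sim1$.
\end{lem}

\begin{proof}
Some power $\delta^M$ with $M>0$ is geometrically constant. For finite $k$ this is
\cite{Weil2}, 1.3.4. In characteristic $0$ it holds because the inertia groups
generate the geometric fundamental group. Let the square of the norm of
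$\delta_{\bar y}$ be $\bQl(2m_y)$. Taking $M$-th powers shows that
$m=m_y/\deg y$ is independent of $y$. It is an integer, since $U$ has points of
coprime degrees. Then $\delta^2(-2m)$ has finite order. It is trivial at all
closed points if $k$ is finite, and at all rational points otherwise. So it is
trivial, by Chebotarev's theorem or by Hilbert's irreducibility theorem.
\end{proof}

For a closed point $s\in\PP^1$, let $\Theta_s$ be the sum of the
$\Theta(V_{\bar s})$ over the geometric points above $s$. It is
$\Gamma_k$-stable.

\begin{lem}\label{lemsym}\leavevmode
\begin{enumerate}
\item[(i)] Let $k$ be finite and let $\Theta=\sum m_\theta[\theta]$ be
$\Gamma_k$-stable and symmetric. Put $n(\Theta)=\sum_{\theta\ne1}m_\theta$. Then
$g(\Theta)=\pm g(\chi)^{n(\Theta)}$.
\item[(ii)] Let $K$ be a tame complex on $\AA^1$ with property {\rm(Q)} such that
every $\Theta_s$ is symmetric. Then $h(K)\sim1$.
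\end{enumerate}
\end{lem}

\begin{proof}
(i) By symmetry, $n(\Theta)\equiv m_\chi\bmod2$ and
$\prod\theta^{m_\theta}=\chi^{m_\chi}$. Multiplying the relations for
$g(\theta)g(\theta^{-1})$ over the orbits gives
$g(\Theta)^2=\chi(-1)^{m_\chi}q^{n(\Theta)}=g(\chi)^{2n(\Theta)}$.

(ii) Let $K$ be lisse outside $S$ and put $\Theta=\sum_{s\in S\cup\infty}\Theta_s$.
The product of all local characters of the tame rank one sheaf $\det K|_U$ is
trivial. So $m_\chi$ and $n(\Theta)$ are even. For finite $k$,
Prop.~\ref{propeps}(ii),(iv) give
\[ h(K)=\pm q^{-r}g(\Theta)\,\dt{V_\infty}^{-1}
   \prod_{s\in S}\dt{V_s}\det(\Frob_s,K)^{-1}. \]
Each factor lies in $\pm q^{\ZZ}$, by (i), Lemma~\ref{lemrankone} and (Q). In
characteristic $0$ the same holds for the specializations, with an exponent
independent of the specialization. Hence $h(K)\sim1$.
\end{proof}

We call $F$ \emph{balanced} if, for every closed point $s\in\PP^1$, the sum
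$\Theta_s$ is symmetric and $\deg(s)\dim V_s^w$ is even. This holds if all
inertia representations are self-dual, because a group of odd order has no
nontrivial self-dual irreducible representation. Let $\beta_s$ be the norm of
$\beta_\chi(V_s)$ from $k(s)$ to $k$.

\begin{thm}\label{thmcrit}
In the notation of Section~\ref{seckummer}, suppose that $j_*F$ has property
{\rm(Q)}.
\begin{enumerate}
\item[(i)] The perverse sheaf $\MC_\chi(j_*F[1])$ has property {\rm(Q)} if and only
if $C\sim1$ and $\beta_s\sim1$ for all $s\in S$.
\item[(ii)] If $F$ is balanced, this holds if and only if $h\sim\nu$.
\item[(iii)] If $F$ is balanced and tame, it holds if and only if $\nu\sim1$. This
last condition is satisfied if $W$ is unramified or if $W^I=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{eqstalk}, property (Q) at $y$ means $C^{\deg y}\sim\beta_y$. On $U$
we have $\beta_y=1$, and $U$ has points of coprime degrees.

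(ii) By \eqref{eqbeta} and Lemma~\ref{lemsym}(i) we have $\beta_s=\pm g(\chi)^e$
over a finite field, where
\[ e=n(\Theta_s)-n(\Theta_s\chi)+r\deg s=m_\chi-m_1+r\deg s \]
and the $m_\theta$ are the multiplicities in $\Theta_s$. As $F$ is balanced,
$r\deg s\equiv m_1+m_\chi\bmod2$. So $e$ is even and $\beta_s\sim1$. In
characteristic $0$ the same follows by specialization. Likewise
$\beta_\chi(W)\sim1$, so that $C\sim h/\nu$.

(iii) We have $h\sim1$ by Lemma~\ref{lemsym}(ii). If $W$ is unramified, then $\nu$
is the fibre of $\det F\otimes\cL_\chi(-x)^{\otimes r}$ at $\infty$, and
Lemma~\ref{lemrankone} applies.
\end{proof}

The preservation of (Q) in \cite{De}, Thm.~4.2.5, is contained in (iii). In the
tame case the kernel need not be a Kummer sheaf.

\begin{cor}\label{corkernel}
Let $K,L$ be tame perverse sheaves with property {\rm(Q)} and with self-dual
inertia representations at all points of $\PP^1$. Then $K*_!L$ has property
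{\rm(Q)}. If $L$ has property $\mathcal P$, then $K*_\midd L$ has property
{\rm(Q)} if and only if $\det N\sim1$, with $N$ as in Lemma~\ref{lemmid}.
\end{cor}

\begin{proof}
For each closed point $y$, apply Lemma~\ref{lemsym}(ii) to the direct image of
$K\otimes L^y$ under $\AA^1_{k(y)}\to\AA^1_k$. Then use Lemma~\ref{lemmid}.
\end{proof}

\begin{rem}\label{remwild}
For wild $F$, the condition $h\sim\nu$ does not follow from the other hypotheses
of \cite{De}, Thm.~4.2.5. Let $k$ be finite and let $\mathrm{Kl}$ be the
Kloosterman sheaf of rank two \cite{Ka88}. It is geometrically irreducible with
determinant $\bQl(-1)$, unipotent at $0$, and totally wild with Swan conductor
$1$ at $\infty$. Put
\[ F=\mathrm{Kl}\bigl((x-1)/x\bigr)\otimes\cL_\chi(x-1). \]
Both $F$ and $F\otimes\sqrt{-1}$ are in standard form and have self-dual inertia
representations. Neither has inertia invariants at $0$ or $1$, so both have
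property (Q). By \eqref{eqrank} their middle convolutions have rank $3+2-2=3$.
The determinants of these convolutions thus differ by a character of order $4$,
and at most one of them has property (Q).
\end{rem}

\subsection{The fields over which self-duality is superfluous.}
The last condition of the next theorem holds whenever $k$ embeds into
$\mathbb R$.

\begin{thm}\label{thmfields}
The following conditions on $k$ are equivalent.
\begin{enumerate}
\item[(i)] For every geometrically irreducible tame $F$ in standard form such that
$j_*F$ has property {\rm(Q)}, the perverse sheaf $\MC_\chi(j_*F[1])$ has property
{\rm(Q)}.
\item[(ii)] On $k$-varieties, property {\rm(Q)} is stable under $\otimes$,
$R\mathcal Hom$, $f^*$, $Rf^!$, $Rf_*$, $Rf_!$ and Verdier duality.
\item[(iii)] The field $k$ has characteristic $0$, and every abelian number field
contained in $k$ is totally real.
\end{enumerate}
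\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). By (iii), some element of $\Gamma_k$ inverts all roots of
unity. So every $\Gamma_k$-stable sum of tame characters is symmetric. By
Lemma~\ref{lemsym}(ii), $h(K)\sim1$ for every $K$ on $\AA^1_k$ with property (Q).

Let $f:\AA^1_Y\to Y$ be a projection, let $K$ on $\AA^1_Y$ have property (Q), and
let $y\in Y$ be closed. Up to a sign character, the norm of
$\det(Rf_!K)_{\bar y}$ is $h(K')^{-1}$, where $K'$ is the direct image of
$K|_{f^{-1}(y)}$ under $\AA^1_{k(y)}\to\AA^1_k$. Hence $Rf_!$ preserves (Q). After
stratifying its source, any morphism is a composite of an immersion and of such
projections. So $Rf_!$ preserves (Q) for all $f$.

By Laumon's theorem \cite{La81}, the maps induced by $Rf_*$ and $Rf_!$ on
Grothendieck groups agree modulo the ideal generated by $[\bQl(1)]-1$. Let $i$ be
the inclusion of a closed point, and apply this to the inclusion of its
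complement. We find that $\det(Ri^!K)$ is a Tate twist of $\det(i^*K)$. Since
$i^*\mathbf DK$ is dual to $Ri^!K$, the duality $\mathbf D$ preserves (Q). The
remaining operations are composites of $\mathbf D$, $\otimes$, $f^*$ and $Rf_!$.

(ii)$\Rightarrow$(i). The $!$-convolution has property (Q) by (ii), and $\nu\sim1$
by Lemma~\ref{lemrankone}. Now apply Lemma~\ref{lemmid}.

(i)$\Rightarrow$(iii). Suppose that (iii) fails. We choose an odd primitive
Dirichlet character $\xi$, of conductor $f\ge3$, which is trivial on the image $H$
of $\Gamma_k$ in $(\ZZ/f)^\times$. In characteristic $0$ it exists by assumption.
In characteristic $p$ we take $f\mid p^2-1$ and $\xi(p)=1$. This is possible
because $-1$ is not a power of $p$ modulo $p^2-1$.

Let $\theta$ be a tame character of order $f$. Choose non-conjugate generators
$z_1,z_2\notin\{0,\pm1\}$ of $k(\theta)$ over $k$, and let $M$ be the norm to
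$k(x)$ of the character $\cL_\theta((x-z_1)/(x-z_2))$. Let $E$ be the first
cohomology of the Legendre family of elliptic curves. It is tame, its determinant
is $\bQl(-1)$, and its geometric monodromy is Zariski dense in $\mathrm{SL}_2$.
Choose the coordinate so that the singularities of $E$ are $0$ and $1$, where it
is unipotent, and $-1$, where it is unipotent times $\chi$. Let $u\in k[x]$ be
irreducible of odd degree and nonzero at $0,\pm1,z_1,z_2$. Then
\[ F=\mathrm{Sym}^{2f-1}E\otimes M\otimes\cL_\chi\bigl(x(x-1)u(x)\bigr) \]
is geometrically irreducible, tame, and in standard form. Its determinant is a
Tate twist of the trivial character, and it has no inertia invariants at its
finite singularities. Hence $j_*F$ has property (Q). If (i) holds,
Thm.~\ref{thmcrit} gives $\beta_{z_1}\sim1$. This character is the norm of
$J(\theta,\chi)^{2f}$.

In characteristic $0$, specialize to a point with residue field $\FF_p$, where
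$p\nmid2f$; then $p\in H$. In both cases we find a product of Jacobi sums
$J(\theta^b,\chi)$, with $b$ running through $H/\langle q\rangle$, of which some
power is a power of $q$. The product has absolute value $q^{|H|/2}$. So all its
$p$-adic valuations equal that of $q^{|H|/2}$. Put $B(x)=\{x\}-\frac12$ and
$H'=\langle H,p\rangle\subseteq\ker\xi$. Stickelberger's theorem now gives
\[ \sum_{b\in H'}\Bigl(B\bigl(\tfrac{ab}f\bigr)
   -B\bigl(\tfrac{ab}f+\tfrac12\bigr)\Bigr)=0
   \qquad\text{for all }a\in(\ZZ/f)^\times. \]
We have $B(x)-B(x+\frac12)=2B(x)-B(2x)$. Multiplying by $\xi(a)$ and summing over
$a$, we obtain $(2-\bar\xi(2))B_{1,\xi}=0$, where
$B_{1,\xi}=\sum_a\xi(a)B(a/f)$. This is impossible, since $B_{1,\xi}\ne0$ for an
odd primitive character.
\end{proof}

\section{The determinant of iterated middle convolutions}

\subsection{Marked sheaves.}
In this section $k$ is finite. Let $\Sigma\subseteq\PP^1(k)$ be a set containing
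$\infty$, and let $\Xi$ be a group of tame characters defined over $k$. Let $F$ be
a geometrically irreducible lisse sheaf of rank $r$ on $\PP^1\setminus\Sigma$ such
that all characters in the $\Theta(V_s)$ lie in $\Xi$. The rationality
assumptions can always be met by a finite extension of $k$.

If $F$ is tame, let $\mu$ be the finite group generated by $-1$ and the values
$\theta(s-s')$, for $\theta\in\Xi$ and distinct finite $s,s'\in\Sigma$. Otherwise
let $\mu$ be the group of all roots of unity. We write $A=\bQl^\times/\mu$
additively, with $[c]$ the class of $c$, and we put
\[ \gamma(\theta)=[\,g(\theta)/\sqrt q\,]. \]
Then $\gamma(\theta^{-1})=-\gamma(\theta)$ for $\theta\ne1$.

For each $s\in\Sigma$ choose a nonempty sequence
$\theta_{s,1},\dots,\theta_{s,m_s}$ in $\Xi$. Put $V_{s,0}=V_s$ and
$V_{s,j}=V_{s,j-1}/E_{s,j}$, where $E_{s,j}$ is the subspace of $V_{s,j-1}$ on
which inertia acts by the character $\theta_{s,j}$. Its dimension $n_{s,j}$ may be
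zero. The sequences form a \emph{marking} of $F$ if $V_{s,m_s}=V_s^w$ for all $s$.

Consider the graph with a central vertex $0$, a leg $(s,1),\dots,(s,m_s)$ for each
$s\in\Sigma$, and one more vertex $*$ joined to $0$. We call $*$ and the ends
$(s,m_s)$ \emph{frozen}. Let $\Lambda$ be the lattice with a basis $(\alpha_v)$
indexed by the vertices. It carries the symmetric form for which
$(\alpha_v,\alpha_{v'})$ is $2$ for equal vertices, $-1$ for adjacent ones, and
$0$ otherwise. The reflections $\sigma_v$ in the non-frozen $\alpha_v$ generate a
Weyl group $\cW$. By \emph{roots} we mean real roots, that is, the
$\cW$-translates of these $\alpha_v$. On the lattice which they span, define a
homomorphism $\vartheta$ to $\Xi$ by
\[ \vartheta(\alpha_0)=\prod_{s\in\Sigma}\theta_{s,1},\qquad
   \vartheta(\alpha_{s,j})=\theta_{s,j+1}/\theta_{s,j}. \]

\begin{defn}
The \emph{dimension vector} $d=\sum d_v\alpha_v\in\Lambda$ and the
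\emph{determinant vector} $X(F)=\sum X_v\alpha_v\in A\otimes\Lambda$ of the marked
sheaf $F$ are given by
\begin{align*}
d_0&=r, & X_0&=[\dt{V_\infty}],\\
d_{s,j}&=\dim V_{s,j}, &
X_{s,j}&=[\dt{V_{s,j}}]+\sum_{i\le j<i'}n_{s,i'}\,
\gamma(\theta_{s,i'}/\theta_{s,i}),\\
d_*&=\sum_s\sw V_s, &
X_*&=\sum_s\bigl[q^{-a(V_s^w)/2}\eps_0(V_s^w)/\dt{V_s^w}\bigr].
\end{align*}
\end{defn}

If $F$ is tame, the frozen components vanish, and $\det F$ is a constant twist of
a product of sheaves $\cL_\theta(x-s)$ with $\theta\in\Xi$. In general $\det F$ is a
constant twist of a character of finite order. In both cases $X_0$ is the class
of the constant, and $X_0=[\dt{V_s}]$ for every $s\in\Sigma$. Thus $X(F)$ records,
modulo $\mu$, the determinant of $F$ and the Frobenius determinants of all the
$E_{s,j}$.

A \emph{Kummer twist} of $F$ is a tensor product with sheaves $\cL_\theta(x-s)$,
where $\theta\in\Xi$ and $s\in\Sigma$ is finite, the marking being twisted
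accordingly. It changes none of $d$, $\vartheta$ and $X(F)$. For $X_*$ this follows
from Prop.~\ref{propeps}(i),(iii).

\subsection{Reflections.}
Following \cite{CS}, we define a marked sheaf $\sigma_vF$ for a non-frozen vertex
$v$ with $\vartheta(\alpha_v)\ne1$.

For $v=(s,j)$ we keep $F$ and exchange $\theta_{s,j}$ with $\theta_{s,j+1}$.

For $v=0$ put $\chi=\vartheta(\alpha_0)$. After a Kummer twist we have
$\theta_{s,1}=1$ for all finite $s$, and then $\theta_{\infty,1}=\chi$. Let $G$ be
the middle convolution as in Section~\ref{seckummer}. Provided that $G\ne0$, we put
\[ \sigma_0F=G\otimes g(\chi)^{-1}. \]
The perverse sheaf $\MC_\chi(j_*F[1])$ is then geometrically irreducible and equal
to $j_*G[1]$ (\cite{Ka96}, 2.9 and 3.3). Write
$\rho_{s,i}=\theta_{s,i}/\theta_{s,1}$. The new sequences are
\[ \theta'_{s,1}=1\ \ (s\ne\infty),\qquad\theta'_{\infty,1}=\chi^{-1},\qquad
   \theta'_{s,i}=\theta'_{s,1}\,\rho_{s,i}\,\chi\ \ (i\ge2). \]

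\begin{lem}\label{lemlocal}
These sequences form a marking of $\sigma_0F$. For all $s\in\Sigma$ and $i\ge2$,
the passage from $F$ to $\sigma_0F$ preserves $n_{s,i}$ and adds
$n_{s,i}(\gamma(\rho_{s,i})-\gamma(\rho_{s,i}\chi))$ to $[\dt{E_{s,i}}]$. It
preserves $\dim V_s^w$, $\sw V_s$, $[\dt{V_s^w}]$ and $[\eps_0(V_s^w)]$.
\end{lem}

\begin{proof}
Let $s$ be finite, so that $V_{s,1}=\Phi_s$. By Laumon's stationary phase
principle (\cite{La87}, 2.3.3.1 and 2.4.3) we have
$\Phi_s(G)\simeq R(\Phi_s(F))$. Here $R$ is the exact functor defined in terms of
the local Fourier transform by
\[ \cF^{(0,\infty')}(RV)=\cF^{(0,\infty')}(V)\otimes
   \cF^{(0,\infty')}(\cL_\chi(t)). \]
It preserves dimensions, Swan conductors and the decomposition into tame and wild
parts, and it multiplies the inertia action on the tame part by $\chi$
(\cite{Ka96}, 3.3.5 and 3.3.6). For unramified $B$,
\[ R(\cL_\rho(t)\otimes B)=\cL_{\rho\chi}(t)\otimes B\otimes J(\rho,\chi) \]
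(\cite{De}, Thm.~3.2.2 and its proof). Hence $R$ carries the successive eigenspaces
$E_{s,i}$, $i\ge2$, of $F$ to those of $G$, and multiplies Frobenius on them by
$J(\rho_{s,i},\chi)$. After the twist by $g(\chi)^{-1}$, this gives the assertions
on the tame part.

For the wild part we work modulo roots of unity. Dividing the formula for $\det G$
in Thm.~\ref{thmdet} by \eqref{eqstalk} gives
$[\dt{\Phi_s(G)}]=[\dt{\Phi_s(F)}]+[\beta_\chi(V_s)]$. The tame part accounts for
$\beta_\chi(V_s^t)$. So by \eqref{eqbeta}, $R$ multiplies $\dt{V_s^w}$ by
$g(\chi)^{\dim V_s^w}$. Next, $\eps_0(V)=\pm\dt{\cF^{(0,\infty')}(V)}$ by
\cite{La87}, 3.5.1.1, and $\cF^{(0,\infty')}(V)$ has dimension $a(V)$. Hence $R$
multiplies $\eps_0(V_s^w)$ by $\pm g(\chi)^{a(V_s^w)}$. The twist by $g(\chi)^{-1}$
cancels both factors.

For $s=\infty$ put $x'=-1/x$ and $y'=-1/y$, so that $y-x=(y'-x')/x'y'$. At a general
point $y$, the fibre of $G$ is $H^1(\PP^1_{\bar k},j_*(F\otimes\cL_\chi(y-x)))$.
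Therefore $G\otimes\cL_\chi(y')$ is generically the middle convolution of
$F\otimes\cL_{\chi^{-1}}(x')$ in the coordinate $x'$. The finite case now applies
at $x'=0$.
\end{proof}

The point of the correction terms in $X(F)$ is that the convolution and the mere
reordering of eigenspaces obey the same law.

\begin{prop}\label{propreflect}
The marked sheaf $\sigma_vF$ has the invariants $\sigma_vd$ and
$\vartheta\circ\sigma_v$, and
\[ X(\sigma_vF)=\sigma_vX(F)+(\alpha_v,d)\,\gamma(\vartheta(\alpha_v))\,\alpha_v. \]
\end{prop}

\begin{proof}
The assertion on $\vartheta$ is immediate from the definitions. The reflection
$\sigma_v$ changes only the coordinate at $v$, which it replaces by the sum of the
adjacent coordinates minus itself. We mark the data of $\sigma_vF$ with a prime.

Let $v=0$. By Lemma~\ref{lemlocal} the coordinates $d_{s,j}$, $d_*$ and $X_*$ do not
change. Neither does $X_{s,j}$, since the change of $[\dt{V_{s,j}}]$ cancels the
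change of the terms with $i=1$ in its definition. By \eqref{eqrank} the new rank is
$n=\sum_sd_{s,1}+d_*-r$. So $d'=\sigma_0d$ and $r-n=(\alpha_0,d)$. We have
$W/W^I=V_{\infty,1}\otimes\cL_{\chi^{-1}}(t)$ and $\sum_sa(V_{s,1})=n+r$. Hence
\eqref{eqC} and Prop.~\ref{propeps}(ii),(iii) give
\[ [C]=r\bigl(\gamma(\chi)-[\sqrt q]\bigr)-2X_0+\sum_{s\in\Sigma}X_{s,1}+X_*
   +(n+r)[\sqrt q]. \]
By Thm.~\ref{thmdet} we conclude that
\[ X_0'=X_0+[C]-n[g(\chi)]=\sum_{s\in\Sigma}X_{s,1}+X_*-X_0+(r-n)\gamma(\chi). \]

Let $v=(s,j)$. We omit $s$ from the notation. As $\theta_j\ne\theta_{j+1}$, the two
eigenspaces $E_j$ and $E_{j+1}$ are merely exchanged. Thus only the coordinates at
$v$ change, and $V_j+V_j'=V_{j-1}+V_{j+1}$ in the Grothendieck group. This gives
$d'=\sigma_vd$. In $X_j+X_j'-X_{j-1}-X_{j+1}$ the determinants cancel, and so do
all correction terms which involve an index other than $j$ and $j+1$. What remains
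is
\[ n_{j+1}\gamma(\theta_{j+1}/\theta_j)+n_j\gamma(\theta_j/\theta_{j+1})
   =(n_{j+1}-n_j)\,\gamma(\vartheta(\alpha_v)). \]
Finally, $n_{j+1}-n_j=2d_j-d_{j-1}-d_{j+1}=(\alpha_v,d)$.
\end{proof}

\begin{rem}\label{remall}
Consider any composite of Kummer twists and of functors $\MC_\chi$, with
$1\ne\chi\in\Xi$, along which the rank stays positive. Up to the twist by
$\prod g(\chi)$, it is a composite of Kummer twists and operations $\sigma_v$ for a
suitable marking. Indeed, before applying $\MC_\chi$ we need $1$ in the first place
at each finite $s$, and $\chi$ in the first place at $\infty$. If the required
character occurs in the sequence, its first occurrence can be moved to the front by
exchanges of distinct characters. If it does not occur, we append it. This amounts
to appending a suitable character to the original marking, because the earlier
operations only multiply an appended entry by fixed elements of $\Xi$.
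\end{rem}

\subsection{The closed formula.}
For a root $\alpha$ put
\[ T(\alpha)=(\alpha,d)\,\gamma(\vartheta(\alpha))\,\alpha\in A\otimes\Lambda \]
if $\vartheta(\alpha)\ne1$, and $T(\alpha)=0$ otherwise. Then
$T(-\alpha)=-T(\alpha)$.

\begin{thm}\label{thmweyl}
Let $F'$ be obtained from the marked sheaf $F$ by Kummer twists and by the
successive operations $\sigma_{v_1},\dots,\sigma_{v_l}$. Put
$w=\sigma_{v_l}\cdots\sigma_{v_1}\in\cW$. Then $\vartheta(\alpha)\ne1$ for every
root $\alpha>0$ with $w\alpha<0$, and
\[ w^{-1}X(F')=X(F)-\sum_{\alpha>0,\ w\alpha<0}
   (\alpha,d)\,\gamma(\vartheta(\alpha))\,\alpha. \]
\end{thm}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Suppose the theorem holds for
$F'$ and $w$, and let $F''=\sigma_vF'$. The sheaf $F'$ has the invariants $wd$ and
$\vartheta\circ w^{-1}$. So the root $\beta=w^{-1}\alpha_v$ satisfies
$\vartheta(\beta)\ne1$, and Prop.~\ref{propreflect} gives
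\[ (\sigma_vw)^{-1}X(F'')=w^{-1}X(F')-T(\beta). \]
The set of positive roots made negative by $\sigma_vw$ arises from the
corresponding set for $w$ by adding $\beta$ if $\beta>0$, and by removing $-\beta$
if $\beta<0$. Since $T$ is odd, the formula for $F''$ follows in both cases.
\end{proof}

Recall that $F$ is \emph{(cohomologically) rigid} if the middle extension of
$\mathcal End(F)$ to $\PP^1_{\bar k}$ has Euler characteristic $2$. For tame rigid
sheaves the element $w$ can be eliminated.

\begin{cor}\label{corrigid}
Let the marked sheaf $F$ be tame and rigid. Let $\mathcal D$ be the set of unordered
pairs $\{\alpha,\alpha^*\}$ of distinct positive roots with
$\alpha+\alpha^*\in\ZZ d$. Then $\mathcal D$ is finite, its members satisfy
$\vartheta(\alpha)\ne1$, and
\[ X(F)\equiv\sum_{\{\alpha,\alpha^*\}\in\mathcal D}
   (\alpha,d)\,\gamma(\vartheta(\alpha))\,\alpha\pmod{A\otimes d}. \]
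Each term is independent of the choice of $\alpha$ in its pair, modulo $A\otimes d$.
\end{cor}

The ambiguity $A\otimes d$ is exactly that of a constant twist of $F$.

\begin{proof}
Katz' algorithm (\cite{Ka96}, Thm.~5.2.1) reduces $F$ to a sheaf $F'$ of rank one,
using only characters in $\Xi$. By Rem.~\ref{remall}, we may apply
Thm.~\ref{thmweyl} after appending characters to the marking. This changes neither
$d$ nor $X(F)$. It does not change $\mathcal D$ either, because the roots in
$\mathcal D$ are supported on the support of $d$. We finally move the local
characters of $F'$ to the first places. Then $wd=\alpha_0$ and
$X(F')\in A\otimes\alpha_0$. Moreover $\vartheta(d)=1$, as it is the product of the
local characters of $F'$. Hence $d$ is a root with $T(d)=0$, and
\[ X(F)\equiv\sum_{\alpha>0,\ w\alpha<0}T(\alpha)
   =\sum_{(\alpha,d)>0,\ \alpha\ne d}
   \bigl(\mathbf 1_{\alpha>0}-\mathbf 1_{w\alpha>0}\bigr)\,T(\alpha). \]
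The last equality holds because $T$ is odd.

The map $\alpha\mapsto\alpha^*=(\alpha,d)d-\alpha$ is an involution without fixed
points of the index set of the last sum. We have $(\alpha^*,d)=(\alpha,d)$ and
$\vartheta(\alpha^*)=\vartheta(\alpha)^{-1}$, so that $T(\alpha^*)\equiv T(\alpha)$.
Since $w\alpha^*=-\sigma_0w\alpha$ and $w\alpha\ne\pm\alpha_0$, exactly one of
$w\alpha$ and $w\alpha^*$ is positive. At least one of $\alpha$ and $\alpha^*$ is
positive, because their sum is a positive multiple of $d$. The total coefficient of
the pair is therefore $1$ if both are positive, and $0$ otherwise. In the first
case one member of the pair is made negative by $w$. So there are finitely many
such pairs, and they satisfy $\vartheta(\alpha)\ne1$.

It remains to see that these pairs exhaust $\mathcal D$. Let $\alpha$ and $md-\alpha$
be distinct positive roots. Then $m>0$, and $(md-\alpha,md-\alpha)=2$ forces
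$m=(\alpha,d)$. Hence $md-\alpha=\alpha^*$ and $\alpha\ne d$.
\end{proof}

\begin{rem}
Let $F$ be tame of rank two on $\PP^1\setminus\{0,1,\infty\}$, marked by
$(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$ at $0$, $1$ and $\infty$. The root system is
$D_4$, and $\mathcal D$ consists of four pairs. Cor.~\ref{corrigid} gives
\[ \frac{\dt{E_{1,2}}}{\dt{E_{0,2}}}
   =\pm\frac{g(a_1b_2c_1)\,g(a_1b_2c_2)\,g(a_2/a_1)}{q\,g(b_2/b_1)}, \]
the analogue of Gau{\ss}' connection formula for the hypergeometric equation. For
any tame rigid $F$, and at any point $s$ where all $n_{s,j}\le1$, the corollary
gives all Frobenius eigenvalues of the local monodromy, up to $\mu$ and one constant
independent of $s$.
\end{rem}

\end{document}
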